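\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[letterpaper]{geometry}
\usepackage[breaklinks=true]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\z}{\widetilde{z}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\ba}{\mathbf{A}_{[\lambda]}}
\newcommand{\one}{\mathbf{1}}

\numberwithin{equation}{section}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\begin{document}
\title[Koszulity of Category $\calo$ over triangular GWAs]{A short proof
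of Koszulity for Category $\calo$ over triangular Generalized Weyl
Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16S37, 16G20, 16D90}
\keywords{Triangular generalized Weyl algebra, Category $\calo$, Casimir
operator, quiver, Koszul algebra, tilting module}

\begin{abstract}
Khare and Tikaradze proved that a finite block of Category $\calo$ over a
triangular generalized Weyl algebra is the module category of an explicit
quasi-hereditary Koszul algebra, which depends only on the number of
simple objects. We give a short, self-contained proof. Rescaling the
lowering operator produces a Casimir operator, by means of which the
quiver and its relations are read off from the weight spaces of any
module in the block. Quasi-heredity and Koszulity are then visible in one
explicit representation of the quiver. The same representation yields the
results of Khare and Tikaradze on Ext-groups, submodules of projectives,
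and tilting modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}\label{S1}

Generalized Weyl Algebras (GWAs) were introduced by Bavula \cite{Ba}.
Those with a triangular decomposition include $U(\mathfrak{sl}_2)$,
$U_q(\mathfrak{sl}_2)$, Smith's algebras, and Noetherian down-up
algebras. Khare and Tikaradze \cite{KT} showed that over all of them, a
finite block of Category $\calo$ with $n$ simple objects is governed by
the same algebra $\A_n$, and that $\A_n$ is quasi-hereditary and Koszul.
Li and Liu \cite{LL} have recently applied this theorem to a quantum
finite $W$-algebra.

The proof in \cite{KT}, which is the only one we know of, reaches the
presentation of $\A_n$ last. It starts from the PBW property and from the
theory of blocks and projectives in \cite{Kh}. It then computes
extensions between Verma modules and quotients of projectives, uses these
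to construct embeddings between such quotients, and finds a graded basis
for all maps between them. Koszulity follows from a numerical criterion
in \cite{BGS}.

In this paper we obtain the presentation first, from the defining
relations of the GWA, and none of those steps is needed. The proof of the
main theorem occupies Sections \ref{S2} and \ref{S3}. It uses only linear
algebra and textbook facts about modules.

\subsection{Triangular GWAs}

Throughout, $\F$ is an arbitrary field.

\begin{defn}
Let $\theta$ be an automorphism of a commutative $\F$-algebra $H$, and
let $z_0 \in H$, $z_1 \in H^\times$. The corresponding
\textit{triangular GWA} is the algebra $A$ generated by $H, u, d$ subject
to
\begin{equation}\label{Egwa}
uh = \theta(h) u, \qquad hd = d\theta(h) \quad (h \in H), \qquad
ud = z_0 + d z_1 u.
\end{equation}
\end{defn}

\subsection{Category $\calo$}

We follow the terminology of \cite{KT}. A \textit{weight} is an algebra
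map $\mu : H \to \F$, and a \textit{weight module} is an $A$-module $X$
that is the direct sum of the spaces $X_\mu := \{ x : \ker(\mu) x = 0
\}$. The group $\Z$ acts on weights by $m * \mu := \mu \circ
\theta^{-m}$, and $\mu$ is \textit{free} if its stabilizer is trivial. A
free orbit inherits the order of $\Z$. By \eqref{Egwa}, $u X_\mu \subset
X_{1 * \mu}$ and $d X_\mu \subset X_{(-1) * \mu}$.

The relations also give $A = \sum_{a,b \geq 0} d^a H u^b$. Hence the
\textit{Verma module} $M(\mu) := A / (Au + A \ker \mu)$ is spanned by the
images of the $d^k$, which have weights $(-k) * \mu$. If $\mu$ is free,
no proper submodule has the weight $\mu$, so the simple quotient $L(\mu)$
of $M(\mu)$ is unique.

\begin{defn}\hfill
\begin{enumerate}
\item \textit{Category $\calo$} consists of the finitely generated weight
modules that have finite-dimensional weight spaces and on which $u$ acts
locally finitely.

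\item For $k \geq 0$, put
\[
z'_k := \prod_{i=0}^{k-1} \theta^i(z_1), \qquad
\z_k := \sum_{i=0}^{k-1} \theta^i(z_0 z'_{k-1-i}), \qquad
\z_{-k} := \theta^{-k}(\z_k).
\]
For a free weight $\lambda$, let $[\lambda] := \{ \lambda \circ \theta^k
: k \in \Z,\ \lambda(\z_k) = 0 \}$.

\item The \textit{block} $\calo[\lambda]$ consists of the objects of
$\calo$ whose simple subquotients all have the form $L(\mu)$ with $\mu
\in [\lambda]$.
\end{enumerate}
\end{defn}

Objects of $\calo$ are finitely generated over $\F[d]$, hence Noetherian,
so $\calo$ is abelian.

\subsection{Main results}

We first fix the algebra and the two properties in question.

\begin{defn}\label{Dalg}\hfill
\begin{enumerate}
\item The quiver $\overline{A_n}$ has vertices $1, \dots, n$ and arrows
$\delta_i : i \to i+1$ and $\gamma_i : i+1 \to i$ for $1 \leq i < n$.
Paths are composed like functions. Let $\A_n$ be its path algebra over
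$\F$ modulo the relations
\begin{equation}\label{Erel}
\delta_i \gamma_i = \gamma_{i+1} \delta_{i+1} \quad (1 \leq i < n),
\qquad \text{where } \gamma_n = \delta_n := 0.
\end{equation}

\item A non-negatively graded algebra $B$ with $B_0$ semisimple is
\textit{Koszul} if $B_0$ has a graded projective resolution whose $l$th
term is generated in degree $l$ for all $l$ \cite{BGS}.

\item Consider a finite-dimensional algebra with simple modules $L_1,
\dots, L_n$ and projective covers $P_1, \dots, P_n$. It is
\textit{quasi-hereditary} if each $P_i$ has a quotient $\Delta_i$ such
that $[\Delta_i : L_i] = 1$, $[\Delta_i : L_j] = 0$ for $j>i$, and the
kernel of $P_i \to \Delta_i$ is filtered by modules $\Delta_j$ with $j>i$
\cite{CPS,DR}.
\end{enumerate}
\end{defn}

The following is the main theorem of \cite{KT}. It is stated there under
the further hypothesis that $\calo$ is a finite length category, which we
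will not need.

\begin{utheorem}[Khare--Tikaradze]\label{TA}
Let $A$ be a triangular GWA, and $\lambda$ a free weight for which
$[\lambda] = \{ \lambda_1 < \cdots < \lambda_n \}$ is finite. Then each
$L_i := L(\lambda_i)$ has a projective cover $P_i$ in $\calo[\lambda]$.
Put $\ba := \End_\calo(\bigoplus_i P_i)^{op}$.
\begin{enumerate}
\item The block $\calo[\lambda]$ is equivalent to the category of
finite-dimensional left $\ba$-modules. The algebra $\ba$ is
non-negatively graded, quasi-hereditary, and Koszul, and its dimension is
$1^2 + \cdots + n^2$.

\item The algebra $\ba$ has $\Ext$-quiver $\overline{A_n}$, and $\ba
\cong \A_n \cong \ba^{op}$.
\end{enumerate}
\end{utheorem}

The other two principal results of \cite{KT} play no part in our proof of
Theorem \ref{TA}, but they follow quickly from it, so we include them.
Write $M_i := M(\lambda_i)$ and $M_0 = P_{n+1} := 0$, and let $\one(E)
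\in \{0,1\}$ be the truth value of $E$.

\begin{utheorem}[Khare--Tikaradze]\label{TB}
In the setting of Theorem \ref{TA}, there are chains $M_0 \subset \cdots
\subset M_n$ and $P_1 \supset \cdots \supset P_{n+1}$ with $M_i / M_{i-1}
\cong L_i$ and $P_i / P_{i+1} \cong M_i$. The space $\Ext^l_\calo(L_i,
L_j)$ is one-dimensional if $|i-j| = l \leq 1$, or if $l=2$ and $i = j >
1$; otherwise it is zero. For $1 \leq j < k \leq n+1$ and $0 \leq s < r
\leq n$,
\begin{align}
\dim \Ext^l_\calo(M_r, P_j/P_k) &= \one(l=0,\ r<k) + \one(l=1,\ r<j),
\label{EB1}\\
\dim \Ext^l_\calo(P_j/P_k, M_r/M_s) &= \one(l=0,\ s<j\leq r) +
\one(l=1,\ s<k\leq r). \label{EB2}
\end{align}
\end{utheorem}

The \textit{dual} of a weight module $X$ is $F(X) := \bigoplus_\mu
X_\mu^*$, on which $A$ acts through the anti-involution fixing $H$ and
exchanging $u$ and $d$. A module is \textit{tilting} if it has a finite
filtration by Verma modules (a \textit{Verma flag}) and another by their
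duals.

\begin{utheorem}[Khare--Tikaradze]\label{TC}
In the same setting, let $1 \leq r < s \leq n+1$ and $1 \leq j < k \leq
n+1$.
\begin{enumerate}
\item The groups $\Ext^l_\calo(P_r/P_s, P_j/P_k)$ vanish for $l \geq 2$,
and
\begin{align*}
\dim \Hom_\calo(P_r/P_s, P_j/P_k) &= \one(r<k) \min(s-r, k-r, k-j),\\
\dim \Ext^1_\calo(P_r/P_s, P_j/P_k) &= \one(r \leq j,\ s \leq k)
\big( \min(0, j-s) + \min(s-r, k-j) \big).
\end{align*}

\item The submodules of $P_r/P_s$ are parametrized by the strictly
decreasing sequences in $\{ 1, \dots, s-1 \}$ of length at most $s-r$, so
there are $\sum_{l=0}^{s-r} \binom{s-1}{l}$ of them. The nonzero ones are
indecomposable and have Verma flags.

\item Put $T_i := P_1/P_{i+1}$. The indecomposable tilting modules in
$\calo[\lambda]$ are $T_1, \dots, T_n$, and $F(T_i) \cong T_i$. The
injective hull of $L_i$ in the block is $F(P_i) \cong T_n / T_{i-1}$.
\end{enumerate}
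\end{utheorem}

Our method has several precedents. Collapsing an orbit of weights along
the steps where $u$ is invertible is the standard approach to weight
modules over GWAs; see Drozd, Guzner, and Ovsienko \cite{DGO}, and Bavula
and Bekkert \cite{BB} for generalized weight modules. Mamani-Velasco and
Tikaradze \cite{MT} use a related reduction to compare Categories $\calo$
under a periodicity hypothesis. Casimir operators that are defined on
modules supported on one orbit, rather than in the algebra, were used by
Hartwig \cite{Ha} for ambiskew Hopf algebras. The algebra $\A_n$ is also
well known; see Remark \ref{Rknown}. Our contribution is to combine the
collapsing with a normalization under which the relations \eqref{Erel}
appear exactly, for every triangular GWA.

\subsection*{Organization of the paper}
Section \ref{S2} identifies $\calo[\lambda]$ with the category of
finite-dimensional $\A_n$-modules. In Section \ref{S3} we write down the
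projective modules, resolve the simple ones, and deduce Theorem \ref{TA}.
Theorems \ref{TB} and \ref{TC} are proved in Section \ref{S4}.

\section{The Casimir operator and the quiver of a block}\label{S2}

The aim of this section is to turn modules in the block into
representations of $\overline{A_n}$. From now on $A$ and $\lambda$ are as
in Theorem \ref{TA}.

\subsection{The Casimir operator}

For $h \in H$ and $m \in \Z$, write $h(m) := (m * \lambda)(h)$, so that
$(\theta h)(m) = h(m-1)$. Since $z_1$ is a unit, there are unique scalars
$\sigma_m \in \F^\times$ and $c_m \in \F$, for $m \in \Z$, with
\[
\sigma_0 = 1, \qquad \sigma_m = z_1(m) \sigma_{m-1}, \qquad
c_0 = 0, \qquad c_m - c_{m-1} = \sigma_m z_0(m).
\]

\begin{lemma}\label{Lzeros}
$[\lambda] = \{ m * \lambda : c_m = 0 \}$.
\end{lemma}

\begin{proof}
For $k \geq 0$, the products and the sum defining $\z_k$ telescope:
\[
\z_k(m) = \sum_{i=0}^{k-1} z_0(m-i) \frac{\sigma_{m-i}}{\sigma_{m-k+1}}
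= \frac{c_m - c_{m-k}}{\sigma_{m-k+1}}.
\]
Thus $\lambda(\z_k) = \z_k(0) = -c_{-k}/\sigma_{1-k}$ and
$\lambda(\z_{-k}) = \z_k(k) = c_k/\sigma_1$. So for every $m \in \Z$, we
have $\lambda(\z_{-m}) = 0$ if and only if $c_m = 0$.
\end{proof}

Accordingly, let $m_1 < \cdots < m_n$ be the zeros of $m \mapsto c_m$, so
that $\lambda_i = m_i * \lambda$.

Write $X[m] := X_{m * \lambda}$. As $\lambda$ is free, a weight module
with weights in $\Z * \lambda$ is the same as a graded vector space $X =
\bigoplus_m X[m]$ with operators $u,d$ of degrees $1,-1$, such that
\[
ud = z_0(m) + z_1(m+1)\, du \quad \text{on } X[m].
\]
Define $D$ to be $\sigma_m d$ on $X[m]$. After multiplication by
$\sigma_m$, the relation becomes $uD + c_{m-1} = Du + c_m$ on $X[m]$. We
call the common value the \textit{Casimir operator} $\Omega$. Thus the
relation holds if and only if there is an operator $\Omega$ with
\begin{equation}\label{Ecas}
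Du = \Omega - c_m \ \text{ on } X[m], \qquad
uD = \Omega - c_m \ \text{ on } X[m+1] \qquad (m \in \Z).
\end{equation}
Bracketing $uDu$ and $DuD$ in both ways shows that $\Omega$ commutes with
$u$ and $D$. It clearly commutes with all module maps.

\begin{remark}
For $U(\mathfrak{sl}_2)$ one has $\sigma_m = 1$ and $c_m = m(\lambda(h) +
m + 1)$, and $\Omega$ is the usual Casimir element $fe + h(h+2)/4$ minus
its value on $M(\lambda)$. In general $\Omega$ need not come from an
element of $A$. The rescaled relation is a deformed preprojective
relation in the sense of \cite{CBH}.
\end{remark}

\subsection{The quiver}

Let $\calc$ be the category of weight modules with weights in $\Z *
\lambda$ and finite-dimensional weight spaces, on which $u$ and $\Omega$
are locally nilpotent. It is closed under submodules and quotients. We
regard an $\A_n$-module $V$ as a family of spaces $V_1, \dots, V_n$ with
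maps $\gamma_i, \delta_i$ satisfying \eqref{Erel}, and we set $V_{n+1} :=
0$.

\begin{prop}\label{Pequiv}
There is an $\F$-linear equivalence from $\calc$ to the category of
finite-dimensional $\A_n$-modules, given on spaces by $V_i = X[m_i]$.
\end{prop}

\begin{proof}
Let $I_i := \{ m \in \Z : m_{i-1} < m \leq m_i \}$, where $m_0 :=
-\infty$. Take $X \in \calc$. If $c_m \neq 0$, then both operators in
\eqref{Ecas} are invertible, so $u : X[m] \to X[m+1]$ is bijective. Since
$u$ is locally nilpotent, it follows that $X[m] = 0$ for $m > m_n$. It
also follows that powers of $u$ identify all $X[m]$, $m \in I_i$, with
$V_i := X[m_i]$. As $\Omega$ commutes with $u$, it acts on all of these
by the same operator $t_i \in \End(V_i)$. For $m \in I_i$, the maps
between $X[m]$ and $X[m+1]$ are now
\begin{equation}\label{Enormal}
(u, D) = \begin{cases}
(\id,\ t_i - c_m), & \text{if } m < m_i,\\
(\delta_i,\ \gamma_i), & \text{if } m = m_i,
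\end{cases}
\end{equation}
where the second line defines $\delta_i : V_i \to V_{i+1}$ and $\gamma_i
: V_{i+1} \to V_i$. At $m = m_i$, Equation \eqref{Ecas} says that
\begin{equation}\label{Et}
\gamma_i \delta_i = t_i \quad (i \leq n), \qquad
\delta_i \gamma_i = t_{i+1} \quad (i < n).
\end{equation}
Eliminating the $t_i$ gives \eqref{Erel}, so $V$ is an $\A_n$-module.

Conversely, given a finite-dimensional $\A_n$-module $V$, put $t_i :=
\gamma_i \delta_i$. Then \eqref{Et} holds. Each $t_i$ is nilpotent,
because $t_n = 0$ and $t_i^{k+1} = \gamma_i t_{i+1}^k \delta_i$ for
$i<n$. Let $X[m] := V_i$ for $m \in I_i$ and $X[m] := 0$ for $m > m_n$,
and define $u, D$ by \eqref{Enormal}. Then \eqref{Ecas} holds with
$\Omega = t_i$ on $X[m]$ for $m \in I_i$. Hence $X$ is an object of
$\calc$ that gives rise to $V$.

Finally, by \eqref{Enormal}, a graded linear map between objects of
$\calc$ commutes with $u$ and $D$ if and only if it is constant along
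each $I_i$ and commutes with all $\gamma_i$ and $\delta_i$ (and hence
with $t_i = \gamma_i \delta_i$). So $X \mapsto V$ is a fully faithful
functor.
\end{proof}

\begin{prop}\label{Pblock}
We have $\calc = \calo[\lambda]$, and this category is a direct factor of
$\calo$. Under Proposition \ref{Pequiv}, $L_i$ corresponds to the
one-dimensional module at the vertex $i$.
\end{prop}

\begin{proof}
By Proposition \ref{Pequiv}, objects of $\calc$ have finite length, so
they lie in $\calo$. If $X \in \calc$ is simple and $m$ is maximal with
$X[m] \neq 0$, then $u X[m] = 0$, whence $X \cong L(m * \lambda)$.
Moreover, the nilpotent operator $\Omega$ equals $c_m$ on $X[m]$, so $c_m
= 0$. Thus $\calc \subset \calo[\lambda]$ by Lemma \ref{Lzeros}. The
one-dimensional module at $i$ gives a simple $X$ with $m = m_i$, which
proves the last assertion.

Now let $X \in \calo$. Split each $X[m]$ into the parts on which $\Omega$
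is nilpotent and invertible. Let $X'$ be the sum of the nilpotent parts,
and $X''$ the sum of the invertible parts and of all $X_\mu$ with $\mu
\notin \Z * \lambda$. Then $X = X' \oplus X''$ is a decomposition into
submodules that is respected by all morphisms. A locally finite operator
of degree one is locally nilpotent, so $X' \in \calc$. Since $\Omega$
kills $L_i[m_i] \neq 0$, no $L_i$ is a subquotient of $X''$. Every
nonzero module has a simple subquotient, so $X'' = 0$ if $X \in
\calo[\lambda]$.
\end{proof}

From now on we identify $\calo[\lambda]$ with the category of
finite-dimensional $\A_n$-modules, and bases and dimensions refer to the
latter. As the block is a direct factor of $\calo$, its Ext-groups may be
computed over $\A_n$.

\section{Projectives, resolutions, and Koszulity}\label{S3}

In this section we construct one $\A_n$-module that contains all the
indecomposable projectives, and use it to prove Theorem \ref{TA}.

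Let $e_i$ be the trivial path at $i$, and put $\gamma := \sum_i
\gamma_i$, $\delta := \sum_i \delta_i$, and $t := \gamma \delta$. The
relations \eqref{Erel} say that $\delta \gamma = \gamma \delta$ at the
vertices $2, \dots, n$. Let $P$ be the space with basis $\{ v_{a,b} : 1
\leq a \leq b \leq n \}$, where $v_{a,b}$ sits at the vertex $a$, and set
\begin{equation}\label{Emodel}
\gamma v_{a,b} := v_{a-1,b}, \qquad \delta v_{a,b} := v_{a+1,b+1}.
\end{equation}
Here $v_{a,b}$ means zero if $a = 0$ or $b > n$. For $a \geq 2$, both
$\delta \gamma$ and $\gamma \delta$ send $v_{a,b}$ to $v_{a,b+1}$, so $P$
is an $\A_n$-module. The operator $t : v_{a,b} \mapsto v_{a,b+1}$ is an
endomorphism of $P$. Define submodules
\[
P_i := \operatorname{span} \{ v_{a,b} : b \geq i \} \qquad
(1 \leq i \leq n+1),
\]
and note that $t P_i \subset P_{i+1}$. The next lemma justifies the
notation.

\begin{lemma}\label{Lproj}
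For $1 \leq i \leq n$, the map $\A_n e_i \to P_i$, $x \mapsto x v_{i,i}$,
is an isomorphism. Consequently $\dim \A_n = 1^2 + \cdots + n^2$, and
$P_i$ is the projective cover of $L_i$.
\end{lemma}

\begin{proof}
In any path, \eqref{Erel} lets us move each $\gamma$ to the left of each
$\delta$. So $\A_n e_i$ is spanned by the paths $\gamma^{b-a}
\delta^{b-i} e_i$ that climb from $i$ to some $b$ and then descend to
some $a$. These map to the distinct basis vectors $v_{a,b}$ of $P_i$,
which proves the first claim. Hence $\dim \A_n$ is the number of triples
$(i,a,b)$ with $1 \leq i,a \leq b \leq n$, namely $\sum_b b^2$.

Grade $\A_n$ by path length. The part of degree zero is $\F^n$, and the
ideal of positive degree is nilpotent, so it is the radical. Thus $\A_n
e_i$ is the projective cover of $L_i$.
\end{proof}

Give $P_i$ the grading of $\A_n e_i$, and let $P_i \langle l \rangle$ be
its shift that is generated in degree $l$.

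\begin{prop}\label{Pres}
The following are exact sequences of graded modules, for $2 \leq i \leq
n$:
\begin{gather*}
0 \to P_2 \langle 1 \rangle \hookrightarrow P_1 \to L_1 \to 0,\\
0 \to P_i \langle 2 \rangle \xrightarrow{\ x \mapsto (x,\, tx)\ }
P_{i-1} \langle 1 \rangle \oplus P_{i+1} \langle 1 \rangle
\xrightarrow{\ (x,y) \mapsto tx - y\ } P_i \to L_i \to 0.
\end{gather*}
\end{prop}

\begin{proof}
The inclusion $P_{j+1} \subset P_j$ sends the generator to $\delta
v_{j,j}$, and $t : P_j \to P_{j+1}$ sends the generator to $\gamma
v_{j+1,j+1}$. Both therefore raise degrees by one, as required.

The kernel of $P_i \to L_i$ is spanned by the basis vectors other than
$v_{i,i}$. So it is $P_2$ if $i=1$, and $t P_{i-1} + P_{i+1}$ if $i \geq
2$. In the latter case $t$ takes the vectors $v_{a,i-1}$ to the vectors
$v_{a,i}$, which are independent modulo $P_{i+1}$. Hence $x \in P_{i-1}$
satisfies $tx \in P_{i+1}$ if and only if $x \in P_i$. This identifies
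the kernel of $(x,y) \mapsto tx - y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
By Propositions \ref{Pequiv} and \ref{Pblock}, the block is equivalent to
the category of finite-dimensional $\A_n$-modules. By Lemma \ref{Lproj},
the projective covers exist and $\ba \cong \End_{\A_n}(\A_n)^{op} \cong
\A_n$, a graded algebra of the stated dimension. The anti-automorphism of
the path algebra that exchanges $\gamma_i$ and $\delta_i$ fixes the
relations \eqref{Erel}, so $\A_n \cong \A_n^{op}$.

The module $\Delta_i := P_i / P_{i+1}$ has basis $v_{1,i}, \dots,
v_{i,i}$, so its composition factors are $L_1, \dots, L_i$, once each.
Also $P_{i+1}$ is filtered by $\Delta_{i+1}, \dots, \Delta_n$. Thus
$\A_n$ is quasi-hereditary.

The direct sum of the resolutions in Proposition \ref{Pres} is a
resolution of $(\A_n)_0$ whose $l$th term is generated in degree $l$.
Thus $\A_n$ is Koszul. The differentials have images in the radicals, so
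$\dim \Ext^l(L_i, L_j)$ is the multiplicity of $P_j$ in the $l$th term of
the resolution of $L_i$. For $l=1$ this is $\one(|i-j| = 1)$, so the
$\Ext$-quiver is $\overline{A_n}$.
\end{proof}

\begin{remark}\label{Rknown}
The facts about $\A_n$ itself are not new, and we have proved them to
keep the argument self-contained. It is the Auslander algebra of
$\F[t]/(t^n)$, whose quasi-hereditary structure and tilting modules are
described by Dlab and Ringel \cite{DR}; see also \cite[Section 2]{RZ}. It
arises as well in the work of Boe, Nakano, and Wiesner \cite{BNW} on
Koszulity for the Virasoro algebra. The vectors $v_{a,b}$ correspond to
the cells of the triangular tableau by which \cite[Section 6]{KT} records
the composition factors of $P_1$.
\end{remark}

\section{Ext-groups, submodules, and tilting modules}\label{S4}

We now read off Theorems \ref{TB} and \ref{TC} from the formulas
\eqref{Emodel}, starting with three observations.

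\begin{lemma}\label{Ltools}
Let $1 \leq r < s \leq n+1$.
\begin{enumerate}
\item $P_r / P_{r+1} \cong M_r$.

\item Each submodule $N \subset P_r/P_s$ is spanned by some of the
$v_{a,b}$, and is determined by the numbers $\dim N_a$.

\item For any $\A_n$-module $V$, the spaces $\Hom(P_r/P_s, V)$ and
$\Ext^1(P_r/P_s, V)$ are the kernel and cokernel of $\delta^{s-r} : V_r
\to V_s$. The higher $\Ext$-groups vanish.
\end{enumerate}
\end{lemma}

By (2), the quotients in Theorems \ref{TB} and \ref{TC} do not depend on
any choice of embeddings.

\begin{proof}
(1) The operator $\Omega$ kills the generator of $M_r$, so $M_r \in
\calc$. Its weight spaces have dimension at most one and vanish above
$\lambda_r$, so $M_r$ has dimension at most $r$ as an $\A_n$-module. The
module $P_r/P_{r+1}$ has dimension $r$. As an $A$-module it is generated
by $v_{r,r}$, which has weight $\lambda_r$ and is killed by $u$. So it is
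a quotient of $M_r$, and hence isomorphic to it.

(2) At the vertex $a$, the element $t \in \A_n$ acts on $P_r/P_s$ as a
single Jordan block, $v_{a,b} \mapsto v_{a,b+1}$. Its invariant subspaces
are spanned by final segments of this basis.

(3) Apply $\Hom(-,V)$ to the projective resolution $0 \to P_s \to P_r$ of
$P_r/P_s$, and use $\Hom(P_a, V) = V_a$ and $v_{s,s} = \delta^{s-r}
v_{r,r}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{TB} and \ref{TC}(1)]
The chain of projectives is given by Lemma \ref{Ltools}(1). For $i \geq
2$, the map $t$ embeds $M_{i-1} = P_{i-1}/P_i$ in $M_i = P_i/P_{i+1}$
with cokernel $L_i$, and $M_1 = L_1$. The groups $\Ext^l(L_i,L_j)$ are
read from Proposition \ref{Pres}, as in the proof of Theorem \ref{TA}.
The module $M_r/M_s$ is one-dimensional at the vertices $s+1, \dots, r$
and zero elsewhere, and $\delta$ acts on it by zero. So Lemma
\ref{Ltools}(3) gives \eqref{EB2}.

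Next let $r<s$ and $V = P_j/P_k$. Then $V_a$ has basis $\{ v_{a,b} :
\max(a,j) \leq b < k \}$, and $\delta^{s-r} v_{r,b} = v_{s,b+s-r}$, which
vanishes exactly when $b+s-r \geq k$. So the kernel and cokernel in Lemma
\ref{Ltools}(3) have bases indexed by the integers $b$ with
\[
\max(r, j, k-s+r) \leq b < k \qquad \text{and} \qquad
\max(s,j) \leq b < \min(k, j+s-r),
\]
respectively. The first range has $\one(r<k) \min(k-r, k-j, s-r)$
elements. The second is empty if $j<r$ or $k<s$, and otherwise has
$\min(k-j, s-r) + \min(j-s, 0)$ elements. This is Theorem \ref{TC}(1),
and its case $s = r+1$ is \eqref{EB1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}(2)]
By Lemma \ref{Ltools}(2), we need to decide which sets of basis vectors
span submodules of $P_r/P_s$. Stability under $\gamma$ means that for
each $r \leq b < s$ there is an integer $0 \leq h_b \leq b$ such that
$v_{a,b}$ is in the set exactly when $a \leq h_b$. Stability under
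$\delta$ then means that $h_{b+1} > h_b$ whenever $h_b > 0$ and $b <
s-1$. So the nonzero $h_b$ form a sequence
\[
s-1 \geq h_{s-1} > \cdots > h_{s-l} \geq 1, \qquad 0 \leq l \leq s-r.
\]
Every such sequence occurs, since it automatically satisfies $h_b \leq
b$. Intersecting the submodule with the chain of the $P_b/P_s$ gives a
flag with factors $M_{h_b}$. Finally, every nonzero submodule contains
$v_{1,s-1}$, so it has simple socle $L_1$ and is indecomposable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}(3)]
The functor $F$ preserves the dimensions of weight spaces. It transposes
the action of $du$, and hence that of $\Omega$. So $F$ is an exact
contravariant involution of $\calc = \calo[\lambda]$ that fixes each
$L_i$. Since $T_i$ and $M_i$ have socle $L_1$, their duals have top $L_1$
and are quotients of $P_1$. As $F(T_i)$ vanishes at the vertex $i+1$, it
is even a quotient of $P_1/P_{i+1} = T_i$, and so $F(T_i) \cong T_i$ by
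dimension. By part (2), $T_i$ is therefore an indecomposable tilting
module.

Conversely, let $V$ be tilting. The maps $\gamma_a : V_{a+1} \to V_a$ are
injective, because this holds for each $M_i$ and passes to extensions.
Likewise the maps $\delta_a : V_a \to V_{a+1}$ are surjective, because
this holds for $P_1$, and so for each $F(M_i)$. Use the $\gamma_a$ to
regard all $V_a$ as subspaces of $V_1$. Since $t \gamma = \gamma t$ by
\eqref{Erel}, each $\delta_a$ becomes the restriction of $t|_{V_1}$.
Hence $V_a = t^{a-1} V_1$ and $t^n V_1 = 0$. Thus $V$ is determined by
the nilpotent operator $t|_{V_1}$, and any direct sum decomposition of
this operator decomposes $V$. If $V$ is indecomposable, then $t|_{V_1}$
is one Jordan block of some size $i \leq n$. The same is true for $T_i$,
so $V \cong T_i$.

Lastly, $F(P_i)$ is the injective hull of $L_i$ by duality. Applying $F$
to $0 \to P_i \to T_n \to T_{i-1} \to 0$ gives $F(P_i) \cong
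T_n/T_{i-1}$.
\end{proof}

\end{document}
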